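# The Hansen–Takata formula for Seifert manifolds from one double sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Takata computed the Reshetikhin–Turaev invariants of all oriented Seifert manifolds for every complex simple Lie algebra. The hard step is a closed formula for the associated representation of $SL(2,\mathbb Z)$. We prove that formula by evaluating one finite double sum in its two orders. The only Gauss sum needed is the one that already normalises the invariant, taken at a higher level. We then derive the Seifert formula directly from the surgery diagram, for orientable and non-orientable base.

## 1. Statements

Let $\mathfrak g$ be a complex simple Lie algebra, simply laced or not. It has rank $l$, $N$ positive roots, Weyl group $W$, Weyl vector $\rho$ and dual Coxeter number $h$. Long roots have squared length $2$. The coroot lattice $\Lambda$ is then even, and its dual is the weight lattice $P$.

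Fix an integer $r\ge h$. Let $I$ be the set of $\lambda\in P$ with $0<\langle\lambda,\gamma\rangle<r$ for all positive roots $\gamma$. Put
$$
q^x=e^{\pi i x/r},\qquad \zeta=e^{\pi i|\rho|^2/h},\qquad \omega=\zeta q^{-|\rho|^2},\qquad D(\lambda)=\prod_{\gamma>0}2\sin\frac{\pi\langle\lambda,\gamma\rangle}{r}.
$$
For a positive integer $\kappa$, let $A_\kappa=P/\kappa\Lambda$. This group has order $\kappa^l\operatorname{vol}(\Lambda)^2$.

The standard unitary representation $\mathcal R$ of $SL(2,\mathbb Z)$ on $\mathbb C^I$ [KP, BK] is given on $\Xi=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\Theta=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ by the symmetric matrices
$$
\mathcal R(\Xi)_{\lambda\mu}=S_{\lambda\mu}=\frac{i^N}{|A_r|^{1/2}}\sum_{w\in W}\det(w)\,q^{-2\langle\lambda,w\mu\rangle},
\qquad
\mathcal R(\Theta)_{\lambda\mu}=\delta_{\lambda\mu}\,\zeta^{-1}q^{|\lambda|^2}.
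\tag{1}
$$
For $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\mathbb Z)$ with $c\neq0$, put
$$
Q_U(x,\mu)=\frac{a|x|^2-2\langle x,\mu\rangle+d|\mu|^2}{c},\qquad
\Phi(U)=\frac{a+d}{c}-12\operatorname{sgn}(c)\,s(d,|c|).
$$
Here $s(d,c)=\frac1{4c}\sum_{j=1}^{c-1}\cot\frac{\pi j}{c}\cot\frac{\pi dj}{c}$ is the Dedekind sum.

**Theorem 1** ([HT1, Theorem 3.3]). *If $c\ne0$ and $\lambda,\mu\in I$, then*
$$
\mathcal R(U)_{\lambda\mu}=\frac{(i\operatorname{sgn}c)^N\,\zeta^{-\Phi(U)}}{(r|c|)^{l/2}\operatorname{vol}(\Lambda)}
\sum_{w\in W}\det(w)\sum_{\nu\in\Lambda/c\Lambda}q^{Q_U(\lambda+r\nu,\,w\mu)} .
$$

In [HT1] this is asserted for an unspecified one of $U$ and $-U$. We prove it for both.

Now let $M$ be the oriented Seifert manifold with base of genus $g$ and invariants $b_0;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$. Here $n\ge0$, $b_0\in\mathbb Z$, $\alpha_j>0$, and $\beta_j$ is any integer prime to $\alpha_j$. Thus normalised and non-normalised invariants are both allowed. Put $E=-b_0-\sum_j\beta_j/\alpha_j$.

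Let $\varepsilon_\lambda\in\{0,\pm1\}$ be the Frobenius–Schur indicator of the simple object $V_\lambda$, recalled in §4. Define $\chi$, $\sigma_0$ and $\eta_\lambda$ as follows.

| base | $\chi$ | $\sigma_0$ | $\eta_\lambda$ |
|---|---|---|---|
| orientable, $g\ge0$ | $2-2g$ | $\operatorname{sgn}E$ | $1$ |
| non-orientable, $g\ge1$ | $2-g$ | $0$ | $\varepsilon_\lambda^{\,g}$ |

With $\beta\beta^*\equiv1\pmod\alpha$, put
$$
H_{\alpha,\beta}(\lambda)=\sum_{w\in W}\ \sum_{\nu\in\Lambda/\alpha\Lambda}\det(w)\exp\Big(-\frac{\pi i\beta^*}{\alpha}\big(r|\nu|^2+2\langle w\rho,\nu\rangle\big)-\frac{2\pi i}{r\alpha}\langle\lambda,r\nu+w\rho\rangle\Big).
$$

**Theorem 2** (the main theorem, [HT1, Theorem 3.5]). *The Reshetikhin–Turaev invariant of $M$ is*
$$
\tau_r^{\mathfrak g}(M)=
\frac{i^{nN}\,\omega^{-3\sigma_0}\,q^{-\left(E+12\sum_j s(\beta_j,\alpha_j)\right)|\rho|^2}}
{\big(r^{l/2}\operatorname{vol}(\Lambda)\big)^{\chi}\,(\alpha_1\cdots\alpha_n)^{l/2}}
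\sum_{\lambda\in I}\eta_\lambda\,D(\lambda)^{\chi-n}\,q^{E|\lambda|^2}\prod_{j=1}^nH_{\alpha_j,\beta_j}(\lambda).
$$

In the notation of [HT1], $\chi=2-a_\epsilon g$, $\sigma_0=(a_\epsilon-1)\operatorname{sgn}E$ and $\eta_\lambda=b^{(\epsilon)}_\lambda\varepsilon_\lambda^{a_\epsilon g}$. Writing out $\omega$, $D$ and the product gives their expression exactly.

**Corollary 3** ([HT1, Theorem 4.2]). *Let $L(p,p')$ be $-p/p'$ surgery on the unknot, with $p\neq0$. Then*
$$
\begin{aligned}
\tau_r^{\mathfrak g}(L(p,p'))={}&\frac{(i\operatorname{sgn}p)^N\,q^{12\operatorname{sgn}(p)s(p',|p|)|\rho|^2}}{(r|p|)^{l/2}\operatorname{vol}(\Lambda)}
\sum_{w\in W}\det(w)\,q^{-2\langle\rho,w\rho\rangle/p}\\
&\times\sum_{\nu\in\Lambda/p\Lambda}\exp\Big(\frac{\pi i}{p}\big(p'r|\nu|^2+2\langle\nu,p'\rho-w\rho\rangle\big)\Big).
\end{aligned}
$$

As in [HT1], expanding the powers of $q$ in $1/r$ gives the large-$r$ expansion for lens spaces.

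### Previous proofs

Jeffrey [J] proved Theorem 1 and Corollary 3 for $\mathfrak{sl}_2$. Hansen [H] expressed the invariants of Seifert manifolds through $S$- and $T$-matrices in any modular category, and proved Theorem 2 for $\mathfrak{sl}_2$, extending work of Rozansky. According to [HT2], the simply laced case of Theorem 1 had been used without proof in the physics literature.

The general proof is sketched in [HT1] and given in [HT2]. Its main lemma is a long induction along a continued fraction with non-vanishing numerators. Each step uses tilings by alcoves to change the range of summation. It then applies a multidimensional reciprocity formula for Gauss sums, proved separately by Poisson summation.

Two general theorems offer other routes, but each contains the difficulty, and we use neither.

- Shintani's formula [Sh, Proposition 1.6] gives the matrix entries of the Weil representation of an even lattice. It comes from the transformation theory of theta functions. To deduce Theorem 1, one must still antisymmetrise and express the metaplectic phase through $\Phi$.
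- Deloup and Turaev [DT] prove a general reciprocity formula using discriminant forms of tensor products of lattices. Such a formula can be applied to a whole plumbing matrix, as in [GPPV] for $\mathfrak{sl}_2$. One must then compute the cokernel and inverse of that matrix.

### What is new

The formulas are due to Hansen and Takata. The contribution here is the proof.

1. Their main lemma and the general reciprocity formula are together replaced by Lemma 4. Its proof interchanges two finite sums.
2. The passage from the alcove to the group $A_r$ is made once, in (6). No tilings are counted.
3. The induction for Theorem 1 involves only the four entries of $U$. It needs no continued-fraction identities, no decomposition lemma and no choice of complex square root.

The idea that reciprocity follows from one Gauss sum at a product modulus is that of Deloup and Turaev [DT]. Ustinov [Us] uses finite Fourier series in rank one. Our auxiliary variable is a finite version of the Hubbard–Stratonovich linearisation. Section 4 uses standard encircling arguments (compare [H, Ro]), and is included so that Hansen's theorem is not assumed.

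### Inputs

We use the definition and modular data of $\tau_r^{\mathfrak g}$, the standard surgery diagram of $M$, and three classical facts. The Hansen–Takata proof uses all of these.

**Root systems.** The closed alcove is a fundamental domain for $W\ltimes r\Lambda$. Its interior points have trivial stabiliser, and its boundary points are fixed by reflections. Weyl's denominator formula and the strange formula $|\rho|^2/h=(l+2N)/12$ give
$$
S_\lambda:=S_{\lambda\rho}=|A_r|^{-1/2}D(\lambda),\qquad \zeta^3=i^Ne^{\pi il/4}.
\tag{2}
$$

**Dedekind reciprocity** [RG]. For coprime $a,c>0$,
$$
12\big(s(a,c)+s(c,a)\big)=\frac ac+\frac ca+\frac1{ac}-3.
\tag{3}
$$

**The basic Gauss sum** (Milgram's formula, [MH, Appendix 4]). For $\kappa\ge1$,
$$
G_\kappa:=\sum_{u\in A_\kappa}e^{-\pi i|u|^2/\kappa}=e^{-\pi il/4}|A_\kappa|^{1/2}.
\tag{4}
$$
In §5 we recall the short proof of (4), and show that it is just the value of the framing anomaly.

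## 2. The double sum

For $y\in P$, orthogonality of characters says that $\sum_{x\in A_\kappa}e^{2\pi i\langle x,y\rangle/\kappa}$ equals $|A_\kappa|$ if $y\in\kappa\Lambda$, and $0$ otherwise. In particular, the Fourier transform
$$
(\mathcal Ff)(\lambda)=|A_r|^{-1/2}\sum_{x\in A_r}q^{-2\langle\lambda,x\rangle}f(x)
$$
satisfies $(\mathcal F^2f)(\lambda)=f(-\lambda)$.

Let $c\ne0$ and $x,\mu\in P$. Since $\Lambda$ is even, every $\nu\in\Lambda$ satisfies
$$
Q_U(x+rc\nu,\mu)-Q_U(x,\mu)=2r\langle ax-\mu,\nu\rangle+r^2ac|\nu|^2\in2r\mathbb Z .
$$
So $q^{Q_U(x,\mu)}$ depends only on the class of $x$ in $A_{r|c|}$. Sum it over the fibres of $A_{r|c|}\to A_r$, and define
$$
K_U(\lambda,\mu)=|A_{r|c|}|^{-1/2}\sum_{\nu\in\Lambda/c\Lambda}q^{Q_U(\lambda+r\nu,\mu)}\qquad(\lambda\in A_r,\ \mu\in P).
$$

**Lemma 4.** *If $a,c>0$, then $\mathcal FK_U(\cdot,\mu)=e^{\pi il/4}K_{\Xi U}(\cdot,\mu)$.*

*Proof.* Fix $\lambda\in P$. The left side at $\lambda$ is $(|A_r||A_{rc}|)^{-1/2}X$, where
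$$
X=\sum_{x\in A_{rc}}q^{Q_U(x,\mu)-2\langle\lambda,x\rangle}.
$$
Multiplication by $a$ maps $A_{rc}$ to $A_{rac}$, so we can form
$$
\Sigma=\sum_{x\in A_{rc}}\ \sum_{u\in A_{rac}}q^{\,Q_U(x,\mu)-2\langle\lambda,x\rangle-|u-ax|^2/(ac)} .
$$

*Sum over $u$ first.* Translate $u$ by $ax$ and apply (4) with $\kappa=rac$. This gives
$$
\Sigma=e^{-\pi il/4}\,|A_{rac}|^{1/2}\,X .
$$

*Sum over $x$ first.* The terms in $|x|^2$ cancel, and the exponent is
$$
\frac2c\langle x,\,u-\mu-c\lambda\rangle+\frac{ad|\mu|^2-|u|^2}{ac}.
$$
By orthogonality, only $u\in\mu+c\lambda+rc\Lambda$ contribute. These are the elements $u=\mu+cy$ with $y=\lambda+r\nu$ and $\nu\in\Lambda/a\Lambda$. Since $ad-1=bc$ and $\Xi U=\left(\begin{smallmatrix}-c&-d\\a&b\end{smallmatrix}\right)$,
$$
\frac{ad|\mu|^2-|\mu+cy|^2}{ac}=\frac{-c|y|^2-2\langle y,\mu\rangle+b|\mu|^2}{a}=Q_{\Xi U}(y,\mu).
$$
Hence
$$
\Sigma=|A_{rc}|\,|A_{ra}|^{1/2}\,K_{\Xi U}(\lambda,\mu).
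$$
Compare the two values, using $|A_r||A_{rac}|=|A_{ra}||A_{rc}|$. ∎

## 3. Proof of Theorem 1

By its definition, $s(d,c)$ is odd and $c$-periodic in $d$, and $s(a,c)=s(d,c)$ when $ad\equiv1\pmod c$. We have
$$
\Phi(\Theta U)=\Phi(U\Theta)=\Phi(U)+1,\qquad \Phi(-U)=\Phi(U),\qquad \Phi(\Xi U)=\Phi(U)-3\ \text{ if }a,c>0.
\tag{5}
$$
Only the last identity needs an argument. By (3) and $ad-bc=1$,
$$
\Phi(\Xi U)-\Phi(U)=\frac{b-c}{a}-\frac{a+d}{c}+12\big(s(c,a)+s(a,c)\big)=-3 .
$$

Call a function $f$ on $A_r$ *alternating* if $f(wx)=\det(w)f(x)$ for all $w\in W$. Then $\mathcal Ff$ is alternating too. Such an $f$ vanishes on the orbits of boundary points of the alcove. Every other element of $A_r$ is uniquely $w\mu$ with $w\in W$ and $\mu\in I$. So (1) gives
$$
\sum_{\mu\in I}S_{\lambda\mu}f(\mu)=i^N(\mathcal Ff)(\lambda)\qquad(\lambda\in I).
\tag{6}
$$

The right side of Theorem 1 is
$$
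R_U(\lambda,\mu)=(i\operatorname{sgn}c)^N\zeta^{-\Phi(U)}\sum_{w\in W}\det(w)K_U(\lambda,w\mu).
$$
It is alternating in $\lambda$, because $K_U(w\lambda,w\mu)=K_U(\lambda,\mu)$. As $I\times I$ matrices, the $R_U$ obey three rules.

**(a)** $R_{\Theta U}=\mathcal R(\Theta)R_U$. This follows from (5), since $Q_{\Theta U}(x,\mu)=Q_U(x,\mu)+|x|^2$ and $q^{|\lambda+r\nu|^2}=q^{|\lambda|^2}$.

**(b)** $R_{\Xi U}=\mathcal R(\Xi)R_U$ if $a,c>0$. By (6) and Lemma 4, multiplying by $S$ replaces $K_U$ by $i^Ne^{\pi il/4}K_{\Xi U}$. This constant is $\zeta^3$ by (2), and $\zeta^{3-\Phi(U)}=\zeta^{-\Phi(\Xi U)}$ by (5).

**(c)** $R_{-U}=\mathcal R(-1)R_U$. By (6), $\mathcal R(-1)=S^2$ sends an alternating $f(\lambda)$ to $(-1)^Nf(-\lambda)$. Also $K_{-U}(\lambda,\mu)=K_U(-\lambda,\mu)$.

By (c) we may assume $c>0$, and we induct on $c$. If $c=1$, then $U=\Theta^a\Xi\Theta^d$ and $\Phi(U)=a+d$, so $R_U=\mathcal R(U)$ by (1).

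If $c>1$, then $c\nmid a$, so by (a) we may assume $-c<a<0$. Then $U=\Xi U'$ with $U'=\left(\begin{smallmatrix}c&d\\-a&-b\end{smallmatrix}\right)$. The first column of $U'$ is positive, and its lower left entry is smaller than $c$. By (b) and induction,
$$
R_U=\mathcal R(\Xi)R_{U'}=\mathcal R(\Xi)\mathcal R(U')=\mathcal R(U).\qquad∎
$$

## 4. Proof of Theorem 2 and Corollary 3

### The invariant

We recall the standard data from [T, Chapter II] and [BK, Theorem 3.3.20], in the normalisation of [HT1].

The modular category has simple objects $V_\lambda$ for $\lambda\in I$, with unit $V_\rho$. Their dimensions are $S_\lambda/S_\rho$, and their twists are $v_\lambda=q^{|\lambda|^2-|\rho|^2}$. Thus $T:=\operatorname{diag}(v_\lambda)=\omega\mathcal R(\Theta)$. A suitably oriented $0$-framed meridian coloured $\mu$ multiplies a strand coloured $\lambda$ by $S_{\lambda\mu}/S_\lambda$. The framing anomaly $S_\rho^{-1}\sum_\lambda S_\lambda^2v_\lambda^{-1}$ equals $\omega^{-3}$.

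If $M$ is surgery on a framed link $L$ whose linking matrix has signature $\sigma$, then
$$
\tau_r^{\mathfrak g}(M)=\omega^{-3\sigma}S_\rho\,\langle L\rangle .
\tag{7}
$$
Here $\langle L\rangle$ is the link invariant with every component coloured by $\Omega=\sum_\mu S_\mu V_\mu$. It does not depend on the orientations of the components.

If $V=V_\lambda$ is self-dual, then $\operatorname{Hom}(V\otimes V,V_\rho)$ is a line. Let $\psi=(\mathrm{id}\otimes\theta_V)c_{V,V}$, where $c_{V,V}$ is the braiding and $\theta_V$ the twist. Precomposition with $\psi$ acts on this line by a sign, which is $\varepsilon_\lambda$ by definition. If $V_\lambda$ is not self-dual, we put $\varepsilon_\lambda=0$.

Since $S$ is symmetric and unitary and $S_\mu$ is real, $\sum_\mu S_{\lambda\mu}S_\mu=\delta_{\lambda\rho}$. Decomposing into simple objects gives the usual *encircling rule*: a $0$-framed $\Omega$-circle around any collection of strands acts as $S_\rho^{-1}\Pi$. Here $\Pi$ is the projection onto the unit isotypic summand of their tensor product.

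### The surgery diagram

We use Montesinos's diagram [M, p. 146], reproduced in [HT1, Figures 1 and 2]. It consists of an unknot $C$ with framing $-b_0$, with the following pieces placed along disjoint arcs of $C$.

- For orientable base, there are $g$ *handles*. Each is a pair of $0$-framed circles forming Borromean rings with $C$.
- For non-orientable base, there are $g$ *cross-caps*. Each is a meridian of $C$ with coefficient $1/2$, carrying its own meridian with coefficient $2$.
- For each $j$ there is a *leg*, a meridian of $C$ with coefficient $\alpha_j/\beta_j$.

We use Rolfsen twists and slam-dunks as in [GS, §5.3]. A Rolfsen twist on a leg replaces $(b_0,\beta_j)$ by $(b_0-1,\beta_j+\alpha_j)$. This changes neither side of Theorem 2, so we assume all $\beta_j>0$.

Colour $C$ by $V=V_\lambda$. Once its coefficients are made integral, each piece acts on this strand by a scalar. That scalar is the value of the closure of the piece, divided by $\dim V$.

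**A handle acts by $S_\lambda^{-2}$.** Draw the Borromean rings with $C$ as the boundary of a disc with two interlaced untwisted bands, and with the other two circles as belts around the bands. On $V\otimes V^*$, the projection $\Pi$ is a cap followed by a cup, divided by $\dim V$. So each belt cuts its band and contributes $(S_\rho\dim V)^{-1}=S_\lambda^{-1}$. After both cuts, $C$ is a $0$-framed unknot.

**A cross-cap acts by $\varepsilon_\lambda S_\lambda^{-1}$.** Remove the circle with coefficient $1/2$ by two negative Rolfsen twists. This adds $-2$ to the framing of $C$ and gives the other circle framing $0$. The two now form the closure of the two-strand braid with four negative crossings.

The same link can be drawn with $C$ as the closure of the two-strand braid with one negative crossing, and the other circle as its axis. With its framing $-2$, the curve $C$ is the closure of $\psi^{-1}$. By the encircling rule, the link has value $S_\rho^{-1}\operatorname{tr}(\Pi\psi^{-1})$, with the trace taken on $V\otimes V$.

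If $V$ is not self-dual, then $\Pi=0$. Otherwise $\Pi\psi^{-1}=\varepsilon_\lambda\Pi$ and $\operatorname{tr}\Pi=1$. Dividing by $\dim V$ gives the claim.

**A leg.** Write $\alpha/\beta=z_t$, where $z_1=m_1$ and $z_k=m_k-1/z_{k-1}$, with integers $m_k$ and all $z_k>0$. The Euclidean algorithm with $m_k=\lceil z_k\rceil$ does this. By slam-dunks, the leg becomes a chain of unknots with framings $m_t,\dots,m_1$, starting at $C$.

Let $\phi_k(\lambda)$ be the scalar by which the chain $m_k,\dots,m_1$ acts. Then $\phi_0=1$, and the meridian rule gives
$$
S_\lambda\phi_k(\lambda)=\sum_{\mu\in I} S_{\lambda\mu}\,v_\mu^{m_k}\,S_\mu\phi_{k-1}(\mu).
$$
Hence $S_\lambda\phi_t(\lambda)=(ST^{m_t}\cdots ST^{m_1}S)_{\lambda\rho}$.

Put $B_k=\Theta^{m_k}\Xi\cdots\Theta^{m_1}\Xi$ and $U=\Xi B_t$. By induction, the first column of $B_k$ is positive, with ratio $z_k$. So (5) and $\Phi(\Xi)=0$ give $\Phi(U)=\sum_km_k-3t$. Since $T=\omega\mathcal R(\Theta)$, we obtain
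$$
\omega^{-3t}S_\lambda\phi_t(\lambda)=\omega^{\Phi(U)}\mathcal R(U)_{\lambda\rho},
\qquad U=\begin{pmatrix}-\beta&*\\ \alpha&-\beta^*\end{pmatrix},
\tag{8}
$$
for some $\beta^*$ with $\beta\beta^*\equiv1\pmod\alpha$.

Let $U^\dagger$ be $U$ with its diagonal entries exchanged. The map $\dagger$ is an anti-automorphism of $SL(2,\mathbb Z)$ fixing $\Xi$ and $\Theta$. The matrices (1) are symmetric, so $\mathcal R(U)_{\lambda\rho}=\mathcal R(U^\dagger)_{\rho\lambda}$. Moreover,
$$
\Phi(U)=\Phi(U^\dagger)=12s(\beta,\alpha)-\frac{\beta+\beta^*}{\alpha}.
$$
By Theorem 1 and the $W$-invariance of $K_{U^\dagger}$, the right side of (8) is
$$
i^Nq^{-\Phi(U)|\rho|^2}\sum_{w\in W}\det(w)\,K_{U^\dagger}(w\rho,\lambda).
$$
The exponent in $K_{U^\dagger}(w\rho,\lambda)$ is
$$
-\frac1\alpha\Big(\beta^*|w\rho+r\nu|^2+2\langle w\rho+r\nu,\lambda\rangle+\beta|\lambda|^2\Big).
$$
Expand the square and divide by $S_\lambda$, using (2). The terms in $\beta^*|\rho|^2$ cancel, leaving
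$$
\omega^{-3t}\phi_t(\lambda)=\frac{i^N\,q^{-12s(\beta,\alpha)|\rho|^2}}{\alpha^{l/2}\,D(\lambda)}\;q^{-\frac\beta\alpha(|\lambda|^2-|\rho|^2)}\,H_{\alpha,\beta}(\lambda).
\tag{9}
$$

### Assembly

Diagonalise the linking form, starting from the far end of each chain. The $j$-th chain gives $t_j$ positive pivots $z_k$, and subtracts $\beta_j/\alpha_j$ from the diagonal entry of $C$.

For orientable base, the remaining form is $Ex_0^2$, the handle variables being null. For non-orientable base it is $(E-2g)x_0^2+4x_0(x_1+\dots+x_g)$, which has signature $0$. In both cases $\sigma=\sigma_0+\sum_jt_j$.

In (7), the factor $S_\rho$ and the component $C$ with colour $\lambda$ contribute
$$
S_\rho\cdot S_\lambda\cdot\dim V_\lambda\cdot v_\lambda^{-b_0}=S_\lambda^2v_\lambda^{-b_0}.
$$
The handles or cross-caps contribute $\eta_\lambda S_\lambda^{\chi-2}$. Writing $\phi^{(j)}$ for the scalar of the $j$-th leg, we get
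$$
\tau_r^{\mathfrak g}(M)=\omega^{-3\sigma_0}\sum_{\lambda\in I}\eta_\lambda\,S_\lambda^{\chi}\,v_\lambda^{-b_0}\prod_{j=1}^n\omega^{-3t_j}\phi^{(j)}(\lambda).
$$
Insert (2) and (9). The coefficients of $|\lambda|^2-|\rho|^2$ in the exponent of $q$ add up to $E$. This is Theorem 2. ∎

### Lens spaces

Choose $U=\left(\begin{smallmatrix}p'&b\\p&d\end{smallmatrix}\right)\in SL(2,\mathbb Z)$. We claim that
$$
\tau_r^{\mathfrak g}(L(p,p'))=\omega^{\Phi(U)}\mathcal R(U)_{\rho\rho}.
$$
Replacing $U$ by $\pm\Theta^jU\Theta^k$ does not change the lens space. It does not change the right side either, by (5), $v_\rho=1$ and $(S^2)_{\lambda\rho}=\delta_{\lambda\rho}$. So we may assume that $p>0>p'$ and that $U$ is the matrix in (8) for $(\alpha,\beta)=(p,-p')$.

The chain alone presents $L(p,p')$. It has signature $t$ and value $\phi_t(\rho)$, so (7) and (8) prove the claim. Now apply Theorem 1 to the original $U$, with $\lambda=\mu=\rho$ and
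$$
\Phi(U)=\frac{p'+d}{p}-12\operatorname{sgn}(p)\,s(p',|p|).
$$
The terms in $(p'+d)|\rho|^2/p$ cancel, and Corollary 3 follows. ∎

## 5. The basic Gauss sum

The proofs above are complete given the textbook formula (4). Either of the following arguments shows that no work is hidden in that citation.

**It is the framing anomaly.** Apply (6) to the alternating function $f(x)=q^{|\rho|^2-|x|^2}S_{x\rho}$, with $S_{x\rho}$ defined by (1). Completing the square gives
$$
\sum_{\lambda\in I}S_\lambda^2v_\lambda^{-1}
=\frac{i^{2N}q^{|\rho|^2}}{|A_r|}\sum_{w}\det(w)\sum_{x\in A_r}q^{-|x|^2-2\langle x,\rho+w\rho\rangle}
=\frac{i^{2N}q^{3|\rho|^2}G_r}{|A_r|}\sum_w\det(w)\,q^{2\langle\rho,w\rho\rangle}.
$$
The last sum is $i^N|A_r|^{1/2}S_\rho$, because $S_\rho$ is real. So the anomaly equals $i^{-N}q^{3|\rho|^2}G_r|A_r|^{-1/2}$. By (2), its standard value $\omega^{-3}$ is equivalent to (4) at level $r$. We used (4) only at the levels $rac\ge h$, so the known normalisation of the invariants supplies it.

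**Cauchy's direct proof.** For $t>0$, Poisson summation gives
$$
\sum_{u\in P}e^{-\pi(t+i)|u|^2/\kappa}
=\operatorname{vol}(\Lambda)\Big(\frac{\kappa}{t+i}\Big)^{l/2}\sum_{\nu\in\Lambda}e^{-\pi\kappa t|\nu|^2/(1-it)},
$$
with the principal branch. Here we used $\frac1{t+i}=-i+\frac t{1-it}$ and the evenness of $\Lambda$.

Split the left sum into cosets of $\kappa\Lambda$, multiply both sides by $t^{l/2}$, and let $t\to0$. The sums become Riemann sums for Gaussian integrals. The left side tends to $G_\kappa|A_\kappa|^{-1/2}$, and the right side to $e^{-\pi il/4}$. This is (4).

## References

- [BK] B. Bakalov, A. Kirillov Jr., *Lectures on Tensor Categories and Modular Functors*, Amer. Math. Soc., 2001.
- [DT] F. Deloup, V. Turaev, On reciprocity, *J. Pure Appl. Algebra* 208 (2007), 153–158.
- [GPPV] S. Gukov, D. Pei, P. Putrov, C. Vafa, BPS spectra and 3-manifold invariants, *J. Knot Theory Ramifications* 29 (2020), 2040003.
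- [GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.
- [H] S. K. Hansen, Reshetikhin–Turaev invariants of Seifert 3-manifolds and a rational surgery formula, *Algebr. Geom. Topol.* 1 (2001), 627–686.
- [HT1] S. K. Hansen, T. Takata, Quantum invariants of Seifert 3-manifolds and their asymptotic expansions, *Geom. Topol. Monogr.* 4 (2002), 69–87; arXiv:math/0210011.
- [HT2] S. K. Hansen, T. Takata, Reshetikhin–Turaev invariants of Seifert 3-manifolds for classical simple Lie algebras, *J. Knot Theory Ramifications* 13 (2004), 617–668; arXiv:math/0209403.
- [J] L. C. Jeffrey, Chern–Simons–Witten invariants of lens spaces and torus bundles, and the semiclassical approximation, *Comm. Math. Phys.* 147 (1992), 563–604.
- [KP] V. Kac, D. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, *Adv. Math.* 53 (1984), 125–264.
- [M] J. M. Montesinos, *Classical Tessellations and Three-Manifolds*, Springer, 1987.
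- [MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.
- [RG] H. Rademacher, E. Grosswald, *Dedekind Sums*, Math. Assoc. Amer., 1972.
- [Ro] J. Roberts, Skein theory and Turaev–Viro invariants, *Topology* 34 (1995), 771–787.
- [Sh] T. Shintani, On construction of holomorphic cusp forms of half integral weight, *Nagoya Math. J.* 58 (1975), 83–126.
- [T] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
- [Us] A. V. Ustinov, A short proof of the Landsberg–Schaar identity, *Math. Notes* 112 (2022), 488–490.
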